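# An ADE classification of the finite spaces admitting a finite universal coefficient theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyer and Nest proved a universal coefficient theorem (UCT) for filtrated K-theory over totally ordered finite spaces. They asked whether a refinement of filtrated K-theory satisfies a UCT over every finite space. We show that a finite refinement with a UCT exists if and only if all eigenvalues of the comparability graph of the space exceed $-2$. In that case we construct the invariant, which is indexed by an ADE root system. We determine its natural transformations and its range, and prove that it is minimal. Over every other finite $T_0$-space, no homology theory of finite rank is a complete invariant.

## 1. Introduction

Let $X$ be a finite $T_0$-space, viewed as a poset whose open sets are the upward closed sets. Let $\mathcal B(X)$ be the bootstrap class in Kirchberg's category $\mathfrak{KK}(X)$. Filtrated K-theory $\mathrm{FK}(A)$ consists of the groups $K_*(A(Y))$ for locally closed $Y\subseteq X$, together with all natural transformations between them.

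### Previous results

* Meyer and Nest [MN12] proved that FK satisfies a UCT if $X$ is totally ordered. They found a four-point space where it does not, and repaired this by adding one functor. They asked whether such a refinement always exists and what it looks like.
* Bentmann and Köhler [BK] proved that FK itself satisfies a UCT exactly when the Hasse diagram of $X$ is a disjoint union of paths, that is, of diagrams of type $A$.
* Finite refinements are known for further four-point spaces [Be, ARR]. For the four-point pseudocircle, [ARR] records that none is known.
* Bentmann and Meyer [BM] classified the objects of $\mathcal B(X)$ for unique path spaces. Their invariant is a homology theory together with an obstruction class in $\mathrm{Ext}^2$.
* Dell'Ambrogio, Stevenson and Šťovíček [DSS] gave abstract criteria for UCTs, including UCTs that use all compact objects at once.
* Hashimoto [Ha] recently constructed reflection equivalences between the categories $\mathcal B(X)$ and reproved the type $A$ case. He leaves open the construction of an invariant with a UCT when the Hasse diagram is an ADE Dynkin diagram.

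We determine exactly which spaces admit a finite refinement with a UCT. In particular, we solve Hashimoto's problem and settle the case of the pseudocircle.

### Definitions

Put $P_x=i_x\mathbb C$. Let $\mathcal F$ be the triangulated subcategory of $\mathfrak{KK}(X)$ generated by the $P_x$. We call its objects *finite*.

A *finite refinement of* FK is a finite family of functors $KK_*(X;R,-)$ with $R\in\mathcal F$ that includes the functors $A\mapsto K_*(A(Y))$ for all connected locally closed $Y$. We regard its values as modules over all natural transformations.

A *homology theory* is an additive functor $H$ from $\mathcal B(X)$ to abelian groups that takes exact triangles to exact sequences and preserves countable direct sums. Put $H_*(A)=H(A)\oplus H(A[1])$.

* $H$ has *finite rank* if $H_*(P_x)\otimes\mathbb Q$ is finite-dimensional for all $x$.
* $H$ is *complete* if $A\cong B$ in $\mathcal B(X)$ whenever $H_*(A)\cong H_*(B)$ as modules over the ring of all natural endomorphisms of $H_*$.

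A family of theories is treated by taking its direct sum. Finite rank places no restriction on torsion. For example, a finite refinement of FK taken with coefficients in $\mathbb Z$, $\mathbb Q$, $\mathbb Q/\mathbb Z$ and all $\mathbb Z/m$ simultaneously has finite rank.

For $v,w\in\mathbb Z^X$ put
$$\chi(v,w)=\sum_{x\le y}v_xw_y,\qquad q_X(v)=\chi(v,v).$$
Call $X$ *positive* if $q_X$ is positive definite. Equivalently, all adjacency eigenvalues of the comparability graph of $X$ exceed $-2$. Such posets have been studied in combinatorics; see [Gą].

### Results

**Theorem A.** *For a finite $T_0$-space $X$, the following are equivalent.*

1. *$X$ is positive.*
2. *Some finite refinement of filtrated K-theory satisfies the UCT.*
3. *Some homology theory of finite rank on $\mathcal B(X)$ is complete.*

To describe the invariant, let $\Delta$ be an ADE diagram with vertices $1,\dots,n$ and Coxeter number $h$, and put $N=nh$. For $t\in\mathbb Z$, let $i(t)$ be the vertex congruent to $t$ modulo $n$. Put
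$$I(t)=\{m: t<m<t+n,\ i(m)\text{ is adjacent to }i(t)\}.$$
Note that $m\in I(t)$ implies $t+n\in I(m)$.

A *mesh diagram* is an $N$-periodic system of countable abelian groups $M(t)$ and homomorphisms $M(m)\to M(t)$, for $m\in I(t)$, such that each composite
$$M(t+n)\longrightarrow\bigoplus_{m\in I(t)}M(m)\longrightarrow M(t)\tag{1}$$
is zero. It is *exact* if each sequence (1) is exact in the middle. For $\Delta=A_2$, an exact mesh diagram is a six-term exact sequence.

**Theorem B.** *Let $X$ be connected and positive, with $n$ points. Then $\Phi=\{\alpha\in\mathbb Z^X:q_X(\alpha)=1\}$ is an irreducible ADE root system of rank $n$. There are finite objects $E_\alpha$, for $\alpha\in\Phi$, with $E_{-\alpha}\cong E_\alpha[1]$ and with the properties below. Put*
$$K_\alpha=KK_0(X;E_\alpha,-),\qquad \Phi K=\bigoplus_\alpha K_\alpha,\qquad\Lambda=\mathrm{End}\Big(\bigoplus_\alpha E_\alpha\Big).$$

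1. *For each nonempty connected locally closed $Y$ and $j=0,1$, the functor $A\mapsto K_j(A(Y))$ is one of the $K_\alpha$.*
2. *$KK_0(X;E_\alpha,E_\beta)$ is free of rank $\max(\chi(\alpha,\beta),0)$. Countable right $\Lambda$-modules are the same as mesh diagrams for the Dynkin diagram of $\Phi$, suitably numbered.*
3. *For $A\in\mathcal B(X)$ and every separable $B$ over $X$, there is a natural exact sequence*
$$0\to\mathrm{Ext}^1_\Lambda(\Phi K(A),\Phi K(B[1]))\to KK_0(X;A,B)\to\mathrm{Hom}_\Lambda(\Phi K(A),\Phi K(B))\to0.$$
*If also $B\in\mathcal B(X)$, every isomorphism $\Phi K(A)\cong\Phi K(B)$ lifts to a $KK(X)$-equivalence.*
4. *The range of $\Phi K$ on $\mathcal B(X)$ consists precisely of the exact mesh diagrams.*
5. *If $H$ is any complete homology theory, then each $K_\alpha\otimes\mathbb Q$ is a direct summand of $H_*\otimes\mathbb Q$ as a functor on $\mathcal F$. No pair $K_{\pm\alpha}$ can be omitted from $\Phi K$ without losing completeness.*

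**Theorem C.** *Let $X$ be non-positive and let $H$ be a homology theory of finite rank. Then there are non-isomorphic $D,D'\in\mathcal B(X)$ and an isomorphism $H_*(D)\cong H_*(D')$ commuting with all natural transformations.*

*If the groups $H_*(P_x)$ are finitely generated, then for all but finitely many primes $p$ one can choose $D,D'$ so that all their filtrated K-groups are finite $p$-groups.*

The proofs use Bernstein–Gelfand–Ponomarev reflections [BGP] and are modelled on Happel's description of derived categories of Dynkin quivers [Hap]. The idea of reducing rigid integral representations modulo primes appears in [CB]. The Nakayama argument in Proposition 6.3 and the splitting argument in Lemma 7.2 adapt ideas from [MN12]. We work directly in $\mathfrak{KK}(X)$ and need no algebraic model for it.

## 2. Conventions and quoted facts

Write $\mathcal T(A,B)=KK_0(X;A,B)$, and $\mathcal T_*$ for the $\mathbb Z/2$-graded group. The category $\mathfrak{KK}(X)$ is triangulated and has countable direct sums [MN09]. We write triangles as $A\to B\to C\to A[1]$. Bott periodicity gives $[2]\cong\mathrm{id}$.

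Let $U_x=\{y:y\ge x\}$, and let $\mathrm{Ch}(Y)$ be the order complex of $Y$. We use the following facts from [MN12, §2].

**(K1)** For each locally closed $Y$, an object $R_Y$ represents $A\mapsto K_*(A(Y))$, and $R_{U_x}\cong P_x$. In particular, $\mathcal T_*(P_x,P_y)$ is $\mathbb Z$ in degree $0$ if $x\le y$, and is zero otherwise. The generators are given by the identity map of $\mathbb C$.

**(K2)** If $U$ is open in $Y$, there is a triangle $R_{Y\setminus U}\to R_Y\to R_U\to R_{Y\setminus U}[1]$.

**(K3)** $\mathcal T_*(R_Z,R_Y)\cong K^*(S(Y,Z))$. Here $S(Y,Z)\subseteq\mathrm{Ch}(X)$ is the union of the open simplices whose least vertex lies in $Y$ and whose greatest vertex lies in $Z$.

The class $\mathcal B(X)$ is the localising subcategory generated by the $P_x$. Hence a morphism in $\mathcal B(X)$ is invertible if it induces isomorphisms on all $\mathcal T_*(P_x,-)$.

For $F,F'\in\mathcal F$, the group $\mathcal T_*(F,F')$ is finitely generated and the functor $\mathcal T(F,-)$ preserves countable direct sums. Both facts follow from (K1) by induction over triangles. The Euler form
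$$\chi(F,F')=\operatorname{rank}\mathcal T_0(F,F')-\operatorname{rank}\mathcal T_1(F,F')$$
has a unitriangular matrix on the classes $[P_x]$. So $K_0(\mathcal F)=\mathbb Z^X$, and the Euler form is the form $\chi$ of the introduction.

For open $W\subseteq X$, let $\mathcal F_W$ be the triangulated subcategory generated by the $P_x$ with $x\in W$. It contains $R_{\{x\}}$ for $x\in W$, by (K2) and descending induction on $x$. Hence it contains $R_Y$ for every locally closed $Y\subseteq W$.

We also need two facts about a finite connected simple graph with vertices $1,\dots,n$. Its *Tits form* on $\mathbb Z^n$ is $\sum_i d_i^2-\sum_{\text{edges }ij}d_id_j$. The reflection $s_i$ replaces $d_i$ by $\sum_{j\sim i}d_j-d_i$ and fixes the other coordinates. Let $e_1,\dots,e_n$ be the standard basis. For $t\geq1$, put
$$\beta_t=s_{i(1)}\cdots s_{i(t-1)}e_{i(t)}.$$

**(R1)** The Tits form is positive definite if and only if the graph is an ADE diagram. In that case the roots are the integer vectors on which the form equals $1$. The sequence $(\beta_t)$ has period $N=nh$, and $\beta_1,\dots,\beta_N$ lists each root exactly once [Bo, Ch. VI, §1.11, Prop. 33].

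**(R2)** Otherwise the $\beta_t$ are pairwise distinct. Indeed, the Coxeter group is then infinite and irreducible, so all the words $(s_1\cdots s_n)^k$ are reduced [Sp].

## 3. Slices and reflections

Let $Q$ be an acyclic orientation of a finite connected simple graph.

**Definition.** A *slice* $G$ of shape $Q$ consists of objects $G_i\in\mathcal F$, one for each vertex, and morphisms $g_a\colon G_i\to G_j$, one for each arrow $a\colon i\to j$. For all $i,j$ we require that $\mathcal T_1(G_i,G_j)=0$ and that the composites along the paths from $i$ to $j$ form a $\mathbb Z$-basis of $\mathcal T_0(G_i,G_j)$.

Let $\langle G\rangle$ be the triangulated subcategory generated by the $G_i$. A morphism in $\langle G\rangle$ that induces isomorphisms on all $\mathcal T_*(G_i,-)$ is invertible.

For $F\in\langle G\rangle$, put $d_G(F)=(\chi(G_j,F))_j$. By unitriangularity, $d_G$ identifies the lattice spanned by the $[G_j]$ with $\mathbb Z^n$. If $d=d_G(F)$, then
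$$[F]=\sum_jd_j\Big([G_j]-\sum_{i\to j}[G_i]\Big),$$
as one checks by applying each $\chi(G_k,-)$. Therefore
$$q_X([F])=\sum_jd_j^2-\sum_{i\to j}d_id_j.\tag{2}$$

Let $i$ be a source of $Q$. Put $G_i^+=\bigoplus_{i\to j}G_j$, and complete $u=(g_a)$ to a triangle
$$G_i\xrightarrow{u}G_i^+\xrightarrow{v}G_i'\xrightarrow{w}G_i[1].\tag{3}$$
Let $Q'$ be $Q$ with the arrows at $i$ reversed. Let $G'$ be obtained from $G$ by replacing $G_i$ with $G_i'$, and using the components of $v$ for the reversed arrows.

**Lemma 3.1.** *$G'$ is a slice of shape $Q'$, with $\langle G'\rangle=\langle G\rangle$ and $d_{G'}=s_id_G$. The graded group $\mathcal T_*(G_i',G_i[1])$ is infinite cyclic, generated by $w$.*

*Proof.* Let $k\ne i$. Every path from $i$ to $k$ has a unique first arrow, so $u^*\colon\mathcal T_*(G_i^+,G_k)\to\mathcal T_*(G_i,G_k)$ is bijective. Hence $\mathcal T_*(G_i',G_k)=0$.

Since $\mathcal T_*(G_k,G_i)=0$, the map $v_*\colon\mathcal T_*(G_k,G_i^+)\to\mathcal T_*(G_k,G_i')$ is bijective. This gives the required basis of paths from $k$ to $i$. Paths between vertices other than $i$ are the same in $Q$ and $Q'$.

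Since $\mathcal T_*(G_i',G_i^+)=0=\mathcal T_*(G_i^+,G_i)$, composition with $w$ gives isomorphisms
$$\mathcal T_*(G_i',G_i')\cong\mathcal T_*(G_i',G_i[1])\cong\mathcal T_*(G_i[1],G_i[1])=\mathbb Z.$$
Under them, both identity morphisms correspond to $w$. The remaining claims follow directly from (3). ∎

**Definition.** An object $F\in\langle G\rangle$ is a *root object* for $G$ if:

* $\mathcal T_0(F,F)\cong\mathbb Z$ and $\mathcal T_1(F,F)=0$;
* the groups $M_j=\mathcal T_*(G_j,F)$ are free, and are all concentrated in one and the same parity.

The $M_j$ form a representation $M$ of $Q^{\mathrm{op}}$, with maps $M_a=g_a^*$. Each $G_j$ is a root object, and shifts of root objects are root objects.

**Lemma 3.2.** *If $F$ is a root object, then $M/pM$ is an indecomposable representation over $\mathbb F_p$ for every prime $p$.*

*Proof.* After a shift we may assume that $M$ is even. Consider
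$$L_1=\bigoplus_{a\colon i\to j}G_i\otimes M_j\xrightarrow{\ \partial\ }L_0=\bigoplus_jG_j\otimes M_j\xrightarrow{\ \mathrm{ev}\ }F,$$
where $\partial$ has components $g_a\otimes1-1\otimes M_a$. The composite is zero.

Applying $\mathcal T_*(G_k,-)$ gives a short exact sequence. Indeed, $\partial$ sends $\gamma\otimes m$ to $a\gamma\otimes m-\gamma\otimes M_am$ for a path $\gamma$ from $k$ to $i$. By induction on path length, this map is injective, and its image is a complement to the summand $\mathrm{id}\otimes M_k$. Hence the induced map from the cone of $\partial$ to $F$ is invertible.

Now apply $\mathcal T_*(-,F)$ to the resulting triangle. We get an exact sequence
$$0\to\mathcal T_0(F,F)\to\bigoplus_j\mathrm{End}(M_j)\xrightarrow{\delta}\bigoplus_{a\colon i\to j}\mathrm{Hom}(M_j,M_i)\to\mathcal T_1(F,F)\to0,$$
where $\delta(f)_a=M_af_j-f_iM_a$. So $\delta$ is a split surjection of free abelian groups with kernel $\mathbb Z$. The kernel of $\delta\otimes\mathbb F_p$ is therefore one-dimensional. This kernel is the endomorphism ring of $M/pM$. ∎

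**Lemma 3.3.** *The slices $G$ and $G'$ have the same root objects. If $F$ is a root object that is not isomorphic to a shift of $G_i$, then*
$$0\to\mathcal T_*(G_i',F)\xrightarrow{v^*}\mathcal T_*(G_i^+,F)\xrightarrow{u^*}\mathcal T_*(G_i,F)\to0\tag{4}$$
*is exact.*

*Proof.* Let $F$ be a root object for $G$. If $u^*$ is surjective, then (4) is exact, and so $F$ is a root object for $G'$.

Otherwise $u^*$ is not surjective modulo some prime $p$. Since $i$ is a sink of $Q^{\mathrm{op}}$, a complement to the image of $u^*$ in $M_i/pM_i$ is a direct summand of $M/pM$. By Lemma 3.2, $M_i\cong\mathbb Z$ and all other $M_j$ vanish. A generator of $M_i$ is then an isomorphism from a shift of $G_i$ to $F$. The object $G_i$ is a root object for $G'$ by Lemma 3.1.

Conversely, let $F$ be a root object for $G'$. If $v^*$ is injective modulo every prime, then it is injective with free cokernel. Then (4) is exact, and $F$ is a root object for $G$.

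Otherwise the kernel of $v^*$ modulo some prime is a nonzero direct summand of the reduced representation of $(Q')^{\mathrm{op}}$. By Lemma 3.2, $\mathcal T_*(G_i',F)\cong\mathbb Z$ and $\mathcal T_*(G_j,F)=0$ for $j\ne i$. By (3), $\mathcal T_*(G_i,F)\cong\mathbb Z$. Again $F$ is a root object for $G$. ∎

### Iterated reflections

Number the vertices so that all arrows go from smaller to larger numbers. Put $G^{(1)}=G$. Inductively, $i(t)$ is a source for $G^{(t)}$; let $G^{(t+1)}$ be the reflection at this source. Let $E_t$ be the object of $G^{(t)}$ at the vertex $i(t)$.

Then $G^{(t)}$ consists of $E_t,\dots,E_{t+n-1}$, and its arrows go from smaller to larger indices. We obtain morphisms $a_{t,m}\colon E_t\to E_m$ for $m\in I(t)$, and triangles
$$E_t\xrightarrow{u_t}E_t^+=\bigoplus_{m\in I(t)}E_m\xrightarrow{v_t}E_{t+n}\xrightarrow{w_t}E_t[1],\tag{5}$$
with $u_t=(a_{t,m})_m$ and $v_t=(a_{m,t+n})_m$.

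Every $E_t$ is a root object for $G$, by Lemma 3.3. Since $d_{G^{(t)}}(E_t)=e_{i(t)}$, we have $d_G(E_t)=\beta_t$.

## 4. Slices of Dynkin shape

In this section $Q$ is an orientation of an ADE diagram.

**Proposition 4.1.** *Every root object is isomorphic to $E_t$ for exactly one $t\in\{1,\dots,N\}$. Thus $d_G$ is a bijection from isomorphism classes of root objects to roots. For root objects $E$ and $F$, the group $\mathcal T_*(E,F)$ is free and concentrated in one parity.*

*Proof.* Let $F$ be a root object. By (2), $d_G(F)$ is a root. By (R1), it equals $\beta_t$ for a unique $t\in\{1,\dots,N\}$. Then $d_{G^{(t)}}(F)=e_{i(t)}$.

Since $F$ is a root object for $G^{(t)}$, the group $\mathcal T_*(E_t,F)$ is $\mathbb Z$ in degree $0$, and $\mathcal T_*(E_m,F)=0$ for $t<m<t+n$. So a generator $E_t\to F$ is invertible.

The last assertion follows because every root object belongs, up to isomorphism, to some slice $G^{(t)}$. ∎

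**Lemma 4.2.** *Let $E,F$ be root objects with $\mathcal T_*(F,E)=0$. Suppose that $\mathcal T_*(E,F)$ is infinite cyclic, generated by $f\colon E\to F$. Then the cone $C$ of $f$ is a root object.*

*Proof.* The map $f_*\colon\mathcal T_*(E,E)\to\mathcal T_*(E,F)$ is bijective, so $\mathcal T_*(E,C)=0$. Hence
$$\mathcal T_*(C,C)\cong\mathcal T_*(F,C)\cong\mathcal T_*(F,F).$$
By Proposition 4.1 we may assume that $E=E_t$. For $t<m<t+n$ we have $\mathcal T_*(E_m,E)=0$, and so $\mathcal T_*(E_m,C)\cong\mathcal T_*(E_m,F)$. Thus $C$ is a root object for $G^{(t)}$, and hence for $G$. ∎

## 5. Finding slices

If the Hasse diagram of $X$ is a tree, the $P_x$ themselves form a slice. In general, we build a slice by adding one point at a time.

A *crown* in $X$ is an induced cycle of length at least $4$ in the comparability graph. By transitivity, its points are alternately minimal and maximal within the crown. By (K1), the $P_x$ with $x$ in a crown form a slice whose underlying graph is a cycle. The Tits form of a cycle vanishes at $(1,\dots,1)$. So, by (2), a positive space has no crown.

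**Lemma 5.1.** *Suppose $X$ has no crown. Let $Y\subseteq X$ be nonempty and connected, let $y$ be minimal in $Y$, and put $V=\{z\in Y:z>y\}$. Then each component of $Y\setminus\{y\}$ contains exactly one component of $V$. Moreover, $\mathrm{Ch}(Y)$ is contractible.*

*Proof.* Each component of $Y\setminus\{y\}$ meets $V$, because $Y$ is connected.

Suppose that one of them contains two components of $V$. Among the paths in the comparability graph of $Y\setminus\{y\}$ that join different components of $V$, choose a shortest one. It is an induced path of length at least $2$, and none of its interior vertices lies in $V$. Together with $y$ it forms a crown, which is a contradiction.

For contractibility, use induction on $|Y|$. The case $|Y|=1$ is trivial. Otherwise $\mathrm{Ch}(Y)$ is the mapping cone of the inclusion $\mathrm{Ch}(V)\subseteq\mathrm{Ch}(Y\setminus\{y\})$. This inclusion is bijective on components, and all components are contractible by induction. So it is a homotopy equivalence, and its cone is contractible. ∎

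**Proposition 5.2.** *Suppose $X$ has no crown. Let $W$ be a nonempty connected open set all of whose proper open subsets are positive. Then there is a slice $G$ with these properties:*

1. *Its shape is a tree, and $\langle G\rangle=\mathcal F_W$.*
2. *The tree is an ADE diagram if and only if $W$ is positive.*
3. *If $W$ is positive, then $R_Y$ is a root object for every nonempty connected locally closed $Y\subseteq W$.*

*Proof.* We use induction on $|W|$. Choose a minimal point $x\in W$. Let $W_1,\dots,W_r$ be the components of $W\setminus\{x\}$, where $r=0$ is allowed. They are open and positive. By Lemma 5.1, each $V_k=U_x\cap W_k$ is nonempty and connected.

By induction, $\mathcal F_{W_k}$ is generated by a slice $G^k$ of Dynkin shape satisfying assertion 3. By Proposition 4.1 and Lemma 3.3, we may reflect $G^k$ until $R_{V_k}$ is one of its objects, without changing its root objects. Let $j_k$ be the corresponding vertex.

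By (K2) there is a triangle
$$R_{\{x\}}\to P_x\xrightarrow{u}\bigoplus_kR_{V_k}\to R_{\{x\}}[1].\tag{6}$$
The categories $\mathcal F_{W_k}$ are mutually orthogonal. For $F\in\mathcal F_{W_k}$ we have
$$\mathcal T_*(F,P_x)=0,\qquad\mathcal T_*(R_{\{x\}},F)=0,$$
as one checks on the generators $F=P_y$ using (K1). Hence $u$ induces an isomorphism
$$\mathcal T_*(R_{V_k},F)\cong\mathcal T_*(P_x,F)\qquad(F\in\mathcal F_{W_k}).\tag{7}$$

Form a tree from the shapes of the $G^k$ by adding a new source with one arrow to each $j_k$. Put $P_x$ at the new vertex, and the components of $u$ on the new arrows. By (7) and the vanishing statements above, this is a slice $G$. It generates $\mathcal F_W$, which proves assertion 1.

By equation (2), the Tits form of the tree is isomorphic to $q_W$. So (R1) gives assertion 2.

Now let $W$ be positive. By (7), root objects for $G^k$ are root objects for $G$. By (6), $R_{\{x\}}[1]$ is the object obtained by reflecting $G$ at the new source, so it is a root object too. This proves assertion 3 for singletons.

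We continue by induction on $|Y|$. Let $|Y|\ge2$. Choose a minimal $y\in Y$ and a component $U$ of $Y\setminus\{y\}$. Then $U$ is open in $Y$, and $Z=Y\setminus U$ is connected. So $R_U$ and $R_Z$ are root objects. By (K2), $R_Y$ is the cone of a morphism $f\colon R_U[-1]\to R_Z$.

We have $S(U,Z)=\emptyset$ and $S(Y,U)=\mathrm{Ch}(Y)\setminus\mathrm{Ch}(Z)$. By (K3) and Lemma 5.1,
$$\mathcal T_*(R_Z,R_U)=0,\qquad\mathcal T_*(R_U,R_Y)=K^*(\mathrm{Ch}(Y),\mathrm{Ch}(Z))=0.$$
By the second equality, $f_*\colon\mathcal T_*(R_U[-1],R_U[-1])\to\mathcal T_*(R_U[-1],R_Z)$ is bijective. So Lemma 4.2 applies, and $R_Y$ is a root object. ∎

**Corollary 5.3.** *If $X$ is not positive, there is a slice whose underlying graph is not an ADE diagram.*

*Proof.* If $X$ has a crown, use the slice given by the crown. Otherwise choose a minimal non-positive open set $W$. It is connected, because $q_W$ is the orthogonal sum of the forms of its components. Apply Proposition 5.2. ∎

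## 6. The universal coefficient theorem

Let $X$ be connected and positive, and let $G$ be the slice from Proposition 5.2 with $W=X$. By (2), $d_G$ identifies $\Phi$ with the root system of its shape, which has $n=|X|$ vertices.

Let $E_\alpha$ be the root object of class $\alpha$. By Proposition 4.1, these objects are $E_1,\dots,E_N$, and $E_{-\alpha}\cong E_\alpha[1]$. Proposition 5.2 gives Theorem B(1). The last assertion of Proposition 4.1 gives the rank formula in Theorem B(2).

We next make the triangles (5) periodic. Choose isomorphisms $E_{t+N}\cong E_t$ for $1\le t\le n$. In a slice whose shape is a tree, each arrow generates its morphism group. So these isomorphisms match the arrows of $G^{(N+1)}$ with those of $G^{(1)}$ up to sign. Since the shape is a tree, we can change the signs of the isomorphisms so that the arrows match exactly.

We identify the two slices in this way and repeat the first $N$ triangles periodically. Thus the objects $E_t$ and the triangles (5) are defined for all $t\in\mathbb Z$ and have period $N$.

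Put $E=\bigoplus_{t=1}^NE_t$, so that $\Lambda=\mathcal T(E,E)$ and $\Phi K=\mathcal T(E,-)$. Let $1_t\in\Lambda$ be the idempotent of $E_t$, and put
$$J=\bigoplus_{s\ne t\text{ in }\mathbb Z/N}\mathcal T(E_t,E_s).$$

**Lemma 6.1.** *$J$ is an ideal with $J^N=0$ and $\Lambda/J=\mathbb Z^N$. For $S_t=\Lambda1_t/J1_t$, there is an exact sequence of left modules*
$$\Lambda1_{t+n}\xrightarrow{v_t^*}\bigoplus_{m\in I(t)}\Lambda1_m\xrightarrow{u_t^*}\Lambda1_t\to S_t\to0.\tag{8}$$
*The ring $\Lambda$ is generated by the $1_t$ and the $a_{t,m}$.*

*Proof.* Let $s\not\equiv t$ modulo $N$. Every morphism $E_t\to E_s$ factors through $u_t$. This follows from (4) unless $E_s\cong E_t[1]$, and in that case the morphism is zero. Moreover, $\mathcal T(E_t^+,E_t)=0$. So every composite $E_t\to E_s\to E_t$ vanishes, and $J$ is an ideal.

A chain of $N$ composable morphisms between successively distinct objects visits some object twice. Its composite is therefore zero, which gives $J^N=0$.

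The image of $u_t^*$ is $J1_t$, so (8) follows from (5). The same fact and the nilpotence of $J$ give the statement about generators. ∎

**Proposition 6.2.** *The relations $v_tu_t=0$ generate all relations among the paths in the arrows $a_{t,m}$. Hence countable right $\Lambda$-modules are the same as mesh diagrams.*

*Proof.* Let $\mathcal M$ be the $\mathbb Z$-linear category with objects $t\in\mathbb Z$, generators $a_{t,m}$ and relations $\sum_{m\in I(t)} a_{m,t+n}a_{t,m}=0$. In the corresponding category on $\mathbb Z/N$, the morphism group from $t$ to $s$ is $\bigoplus_{t'\equiv t}\mathcal M(t',s)$, by unique lifting of paths. This group maps onto $\mathcal T(E_t,E_s)$ by Lemma 6.1. We must prove that the map is injective.

Fix $s$. Let $t_0$ be the unique integer with $s-N<t_0<s$ and $E_{t_0}\cong E_s[1]$. Sorting paths by their first arrow gives, for $t<s$, an exact sequence
$$\mathcal M(t+n,s)\to\bigoplus_{m\in I(t)}\mathcal M(m,s)\to\mathcal M(t,s)\to0.\tag{9}$$

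The map $\mathcal M(t,s)\to\mathcal T(E_t,E_s)$ is bijective for $s\le t<s+n$: both sides are $\mathbb Z$ for $t=s$ and zero otherwise. Comparing (9) with (4), descending induction shows that it is bijective for $t_0<t<s+n$.

For $t_0<m<t_0+n$ we have $\mathcal T_*(E_m,E_{t_0})=0$, and hence $\mathcal M(m,s)=0$. By (9) and descending induction, $\mathcal M(t,s)=0$ for all $t\le t_0$.

Thus $\mathcal M(t,s)$ can be nonzero only for $t_0<t\le s$. This interval meets each residue class modulo $N$ at most once, which proves injectivity. ∎

This completes the proof of Theorem B(2). Call a right $\Lambda$-module *free* if it is a countable direct sum of modules $1_t\Lambda=\Phi K(E_t)$.

**Proposition 6.3.** *Every exact mesh diagram $M$ has a resolution $0\to L_1\to L_0\to M\to0$ by free modules.*

*Proof.* Tensoring $M$ with the three projective terms of (8) gives the sequence (1). So $\mathrm{Tor}_1^\Lambda(M,S_t)=0$ for all $t$.

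Filter the left module $J$ by the submodules $J_k=\{z\in J:J^kz=0\}$, so that $J_0=0$ and $J_N=J$. The group $J$ is finitely generated and free. Hence each $J_k/J_{k-1}$ is finitely generated and torsion-free. It is also annihilated by $J$, so it is a direct sum of modules $S_t$. It follows that
$$\mathrm{Tor}_1^\Lambda(M,\Lambda/J)=0,\qquad\mathrm{Tor}_2^\Lambda(M,\Lambda/J)=\mathrm{Tor}_1^\Lambda(M,J)=0.$$

Choose an exact sequence $0\to K\to L_0\to M\to0$ with $L_0$ free. By the first equality, $K/KJ$ embeds in $L_0/L_0J$, so it is a free abelian group. By the second, $\mathrm{Tor}_1^\Lambda(K,\Lambda/J)=0$.

Lift bases of the groups $(K/KJ)1_t$ to $K1_t$. This gives a map $L_1\to K$ from a free module that is bijective modulo $J$. It is surjective because $J$ is nilpotent. Its kernel $K'$ satisfies $K'/K'J=0$, because $\mathrm{Tor}_1^\Lambda(K,\Lambda/J)=0$. So $K'=0$. ∎

*Proof of Theorem B(3) and B(4).* By (5), $\Phi K(A)$ is an exact mesh diagram for every $A$.

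Conversely, let $M$ be an exact mesh diagram, with a resolution as in Proposition 6.3. Write $L_j=\Phi K(\hat L_j)$, where $\hat L_j$ is a countable direct sum of objects $E_t$. By the Yoneda lemma,
$$\mathcal T(\hat L_j,B)=\mathrm{Hom}_\Lambda(L_j,\Phi K(B))\quad\text{for all }B.\tag{10}$$
So the map $L_1\to L_0$ comes from a morphism $\partial\colon\hat L_1\to\hat L_0$. Let $C\in\mathcal B(X)$ be its cone. Since $E[1]\cong E$, the map $\Phi K(\partial[1])$ is injective as well. Hence $\Phi K(C)\cong M$. This proves B(4).

Now suppose that $M=\Phi K(A)$ with $A\in\mathcal B(X)$. By (10), the map $L_0\to M$ lifts to a morphism $\hat L_0\to A$ whose composite with $\partial$ is zero. It therefore factors through a morphism $C\to A$, which induces an isomorphism on $\Phi K$. The objects $P_x=R_{U_x}$ and their shifts are root objects, so $\Phi K$ detects isomorphisms in $\mathcal B(X)$. Thus there is a triangle
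$$\hat L_1\to\hat L_0\to A\to\hat L_1[1].$$

Applying $\mathcal T(-,B)$ and using (10) gives the exact sequence in B(3). It is clearly natural in $B$. It is natural in $A$ because any morphism $A\to A'$ lifts to the objects $\hat L_0$, and hence to a morphism of these triangles.

Finally, if $B\in\mathcal B(X)$, then any lift of an isomorphism $\Phi K(A)\cong\Phi K(B)$ is invertible, again because $\Phi K$ detects isomorphisms. ∎

## 7. Obstructions to completeness

Let $X$ be arbitrary and fix a homology theory $H$. We regard $H_*$ as a functor to modules over its ring of natural endomorphisms. Call a morphism $f$ a *ghost* if $H_*(f)=0$. Shifts of ghosts are ghosts.

**Proposition 7.1.** *Suppose that $H$ has finite rank and that $G$ is a slice whose underlying graph is not an ADE diagram. Then $H_*(w_t)\otimes\mathbb Q=0$ for all but finitely many $t\ge1$.*

*Proof.* Apply $H_*\otimes\mathbb Q$ to the slice $G^{(t)}$. This gives a finite-dimensional rational representation $V^{(t)}$ of its quiver. Let $\mathcal D_t\subseteq\mathbb Z^n$ be the finite set of vectors $\pm\underline{\dim}\,V$, where $V$ runs over the indecomposable summands of $V^{(t)}$.

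Put $i=i(t)$, and let $r_t$ be the rank of $H_*(w_t)\otimes\mathbb Q$. By (5), the sequence
$$V^{(t)}_i\to\bigoplus_{j\sim i}V^{(t)}_j\to V^{(t+1)}_i$$
is exact. The kernel of its first map and the cokernel of its second map both have dimension $r_t$.

Write $\mathbb Q_i$ for the simple representation at $i$. Write $\sigma_i$ for the reflection functor, which replaces $V_i$ by the cokernel of $V_i\to\bigoplus_{j\sim i}V_j$. Then
$$V^{(t)}\cong V^\circ\oplus\mathbb Q_i^{\,r_t},\qquad V^{(t+1)}\cong\sigma_i(V^\circ)\oplus\mathbb Q_i^{\,r_t},$$
where $V^\circ$ has no summand $\mathbb Q_i$.

By [BGP], $\sigma_i$ sends an indecomposable representation $V\not\cong\mathbb Q_i$ to an indecomposable one with dimension vector $s_i(\underline{\dim}\,V)$. Also $s_ie_i=-e_i$. Hence $\mathcal D_{t+1}=s_{i(t)}\mathcal D_t$.

If $r_t>0$, then $e_{i(t)}\in\mathcal D_t$, and so $\beta_t\in\mathcal D_1$. By (R2), this happens for only finitely many $t$. ∎

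**Lemma 7.2.** *Let $\varphi\colon A\to B$ and $\psi\colon B\to C$ be ghosts, and let $D$ be the cone of $\psi\varphi$. Then $H_*(D)\cong H_*(C\oplus A[1])$ as modules.*

*Proof.* Complete $(\mathrm{id}_A,\psi)$ to a morphism from the cone triangle of $\varphi$ to that of $\psi\varphi$. This gives a commutative diagram of modules with exact rows:
$$\begin{array}{ccccccccc}0&\to&H_*(B)&\to&H_*(\operatorname{cone}\varphi)&\to&H_*(A[1])&\to&0\\&&\downarrow&&\downarrow&&\|\\0&\to&H_*(C)&\to&H_*(D)&\to&H_*(A[1])&\to&0.\end{array}$$
The left vertical map is zero. So the middle map factors through $H_*(A[1])$ and splits the lower row. ∎

**Proposition 7.3.** *Let $w\colon A\to B$ be a morphism in $\mathcal F$. Suppose that $\mathcal T_*(A,B)$ is infinite cyclic, generated by $w$, and that $H_*(w)\otimes\mathbb Q=0$.*

1. *$H$ is not complete.*
2. *If all $H_*(P_x)$ are finitely generated, then for all but finitely many primes $p$, completeness fails on a pair of objects whose filtrated K-groups are finite $p$-groups.*

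*Proof of 1.* For a countable free abelian group $L$, let $A\otimes L$ be the corresponding direct sum of copies of $A$. It represents the functor $\mathrm{Hom}(L,\mathcal T(A,-))$.

Choose a countable free resolution $0\to L_1\to L_0\to\mathbb Q\to0$ and a triangle
$$A\otimes L_1\to A\otimes L_0\to A_{\mathbb Q}\xrightarrow{\partial_A}(A\otimes L_1)[1].$$
Do the same for $B$. Since $\mathbb Q$ is flat, the first map is injective on every homology theory. Therefore $\partial_A$ and $\partial_B$ are ghosts, and every homology theory takes $A_{\mathbb Q}$ and $B_{\mathbb Q}$ to the rationalisations of its values on $A$ and $B$.

Complete the maps $w\otimes1$ to a morphism of triangles, with third component $w_{\mathbb Q}\colon A_{\mathbb Q}\to B_{\mathbb Q}$. Then $H_*(w_{\mathbb Q})=H_*(w)\otimes\mathbb Q=0$.

Since $\mathrm{Ext}(\mathbb Q,\mathbb Z)\ne0$, some homomorphism $\lambda\colon L_1\to\mathbb Z$ does not extend to $L_0$. Define
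$$f=(1\otimes\lambda)[1]\circ\partial_B\circ w_{\mathbb Q}=(w\otimes\lambda)[1]\circ\partial_A\colon A_{\mathbb Q}\to B[1].$$
This is a composite of two ghosts.

We claim that $f\ne0$. Otherwise $w\otimes\lambda$ would extend to $A\otimes L_0$. Since $\mathcal T(A\otimes L,B)=\mathrm{Hom}(L,\mathbb Zw)$, the homomorphism $\lambda$ would then extend to $L_0$.

Form the triangle
$$A_{\mathbb Q}\xrightarrow{f}B[1]\to D\xrightarrow{\pi}A_{\mathbb Q}[1],$$
and put $D'=B[1]\oplus A_{\mathbb Q}[1]$. By Lemma 7.2, $H_*(D)\cong H_*(D')$.

Suppose that $D\cong D'$. Then there is a split monomorphism $j\colon A_{\mathbb Q}[1]\to D$. For each $x$, the morphism $\pi j$ acts on the finite-dimensional rational vector space $\mathcal T_*(P_x,A_{\mathbb Q}[1])$. The kernel of this action is a rational vector space, and $j_*$ embeds it in $\ker\pi_*$. But $\ker\pi_*$ is finitely generated, being a quotient of $\mathcal T_*(P_x,B[1])$. So the action is injective, and hence bijective.

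Thus $\pi j$ is invertible and $\pi$ splits. This forces $f=0$, a contradiction. Hence $D\not\cong D'$.

*Proof of 2.* Now $H_*(A)$ and $H_*(B)$ are finitely generated. So $mw$ is a ghost for some $m\ge1$. Let $p$ be a prime that does not divide $m$ and such that $H_*(A)$ has no $p$-torsion. Form triangles
$$A'\xrightarrow{\partial}A\xrightarrow{p}A\to A'[1],\qquad B\xrightarrow{p}B\xrightarrow{\rho}B'\to B[1].$$
Then $\partial$ is a ghost. So $f=\rho\circ mw\circ\partial\colon A'\to B'$ is a composite of two ghosts.

The group $\mathcal T(A,B')\cong\mathbb Z/p$ is generated by $\rho w$. Hence $m\rho w$ is not divisible by $p$ in this group, and so $f\ne0$.

Let $D$ be the cone of $f$, and put $D'=B'\oplus A'[1]$. By Lemma 7.2, $H_*(D)\cong H_*(D')$.

For $F\in\mathcal F$, the groups $\mathcal T_*(F,A')$ and $\mathcal T_*(F,B')$ are finite $p$-groups. Hence so are $\mathcal T_*(F,D)$ and $\mathcal T_*(F,D')$. This applies to $F=R_Y$ and to $F=A'$. In the exact sequence
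$$\mathcal T(A',A')\xrightarrow{f_*}\mathcal T(A',B')\to\mathcal T(A',D)\to\mathcal T(A',A'[1]),$$
the first map is nonzero. Therefore $|\mathcal T(A',D)|<|\mathcal T(A',D')|$, and $D\not\cong D'$. ∎

## 8. End of the proofs

*Proof of Theorem C.* Corollary 5.3 gives a slice that is not of Dynkin shape. Proposition 7.1 gives a $t$ with $H_*(w_t)\otimes\mathbb Q=0$. By Lemma 3.1, Proposition 7.3 applies to $w_t$. ∎

*Proof of Theorem A.* The category $\mathfrak{KK}(X)$ is the product of the categories of the components of $X$. So Theorem B gives (1)⇒(2).

A finite refinement has finite rank. If it satisfies the UCT, then an isomorphism of invariants lifts to a morphism that induces an isomorphism on FK. Such a morphism in $\mathcal B(X)$ is invertible. This gives (2)⇒(3).

Theorem C gives (3)⇒(1). ∎

*Proof of Theorem B(5).* Let $H$ be complete, and write $E_\alpha=E_{t+n}$. By Proposition 7.3(1), $H_*(w_t)\otimes\mathbb Q\ne0$. Choose $\eta\in H_*(E_{t+n})$ and a linear map $\ell\colon H_*(E_t[1])\otimes\mathbb Q\to\mathbb Q$ with $\ell((w_t)_*\eta)=1$.

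Consider the natural maps
$$\mathcal T(E_{t+n},F)\otimes\mathbb Q\longrightarrow H_*(F)\otimes\mathbb Q\longrightarrow\mathrm{Hom}(\mathcal T(F,E_t[1]),\mathbb Q),$$
given by $g\mapsto g_*\eta$ and $y\mapsto(k\mapsto\ell(k_*y))$. The two outer functors are homological.

On the objects of $G^{(t)}$ and their shifts, both outer functors vanish except at $F=E_t[1]$, by Lemma 3.1. There both are one-dimensional and the composite is nonzero. By the five lemma, the composite is an isomorphism on $\langle G^{(t)}\rangle=\mathcal F$. So $K_\alpha\otimes\mathbb Q$ is a direct summand of $H_*\otimes\mathbb Q$.

Suppose that $\bigoplus_{\beta\ne\pm\alpha}K_\beta$ were complete. By what we have just proved and the Yoneda lemma, a nonzero multiple of $\mathrm{id}_{E_\alpha}$ would factor through a sum of objects $E_\beta$ with $\beta\neq\alpha$. It would then lie in $J$, contrary to Lemma 6.1. ∎

## 9. Consequences

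Call a C\*-algebra $A$ over $X$ a *stable UCT Kirchberg $X$-algebra* if:

* it is separable, nuclear, stable and $\mathcal O_\infty$-absorbing;
* the map $\mathrm{Prim}(A)\to X$ is a homeomorphism;
* its simple subquotients lie in the bootstrap class.

These algebras belong to $\mathcal B(X)$, and every object of $\mathcal B(X)$ is $KK(X)$-equivalent to one of them [MN09, Corollaries 4.13 and 5.5]. Every $KK(X)$-equivalence between two of them lifts to an $X$-equivariant isomorphism [Ki, Ga]. Theorems B and C therefore give the following.

**Corollary D.** *If $X$ is connected and positive, then $\Phi K$ gives a bijection between isomorphism classes over $X$ of stable UCT Kirchberg $X$-algebras and isomorphism classes of exact mesh diagrams. Every isomorphism of invariants lifts to a $*$-isomorphism.*

*If $X$ is not positive, no homology theory of finite rank classifies these algebras up to isomorphism over $X$.*

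**Trees.** If the Hasse diagram of $X$ is a tree, the $P_x$ form a slice of that shape. So a finite refinement with a UCT exists exactly when the tree is $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$. The invariant then consists of $n(n+1)/2$, $n(n-1)$, $36$, $63$ or $120$ graded groups, respectively.

**The known cases.** We have $\chi(R_Y,P_x)=1$ for $x\in Y$, and $\chi(R_Y,P_x)=0$ otherwise. So different connected locally closed sets give different pairs $\pm\alpha$. In type $A_n$ there are $n(n+1)/2$ such sets, so $\Phi K=\mathrm{FK}$. This recovers the UCTs of [MN12] and [BK]. The four-point space of [MN12] has $11$ such sets, while $D_4$ has $12$ pairs of roots. This explains why exactly one functor had to be added there.

**Spaces that are not trees.** Let $X$ be the product of a two-point chain and a $k$-point chain. For $k=2,3,4$, direct computation shows that the matrix of $2q_X$ is positive definite, with determinant $4$, $3$ and $1$, respectively. So these spaces have UCTs of types $D_4$, $E_6$ and $E_8$.

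**The pseudocircle.** The four-point space with $a,b<c,d$ is a crown. By Theorem C, no finite refinement of filtrated K-theory is complete over it, even with coefficients. The same holds for every finite space that contains it as a subspace.
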